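\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vk}[1]{\boldsymbol{#1}}
\newcommand{\pk}[1]{\mathbb{P}\{#1\}}
\newcommand{\px}[1]{\mathbb{P}_{\vk x}\{#1\}}
\newcommand{\E}[1]{\mathbb{E}\{#1\}}
\newcommand{\X}{\vk X}
\newcommand{\Y}{\vk Y}
\newcommand{\Z}{\vk Z}
\newcommand{\G}{\vk G}
\newcommand{\x}{\vk x}
\newcommand{\z}{\vk z}
\newcommand{\w}{\vk w}
\newcommand{\g}{\vk g}
\newcommand{\bb}{\vk b}
\newcommand{\tb}{\widetilde{\vk b}}
\newcommand{\bx}{\bar{\vk x}}
\newcommand{\one}{\vk 1}
\newcommand{\Id}{\mathcal{I}_d}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
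\newcommand{\Ex}{\mathcal{E}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A single-sum proof for vector-valued Gaussian extremes]{A Single-Sum Proof for Extremes of Vector-Valued Gaussian Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\k{e}bicki, Hashorva and Wang found the exact asymptotics of the probability that all components of a stationary or non-stationary Gaussian process are large at a common time. Their proof rests on a uniform double-sum method. We give a short proof in which the event is split according to the position of the last exceedance, so that its probability equals a single sum. The terms of this sum are evaluated by conditioning at one time point, using only classical scalar inequalities. One argument covers the stationary case, the anti-symmetric case and the three non-stationary regimes, under slightly weaker assumptions. We also correct an exponent in the non-stationary formula and the statement on growing time horizons.
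\end{abstract}

\maketitle

\section{Introduction}

Let $\X(t)$, $t\in[0,T]$ be a centered $\R^d$-valued Gaussian process with continuous paths, and let $\bb\in\R^d$ have a positive component. We say that there is an \emph{exceedance} at time $t$ if $X_i(t)>ub_i$ for every $i\le d$. Our subject is the behaviour of
\[
p_{\bb}(u)=\pk{\exists t\in[0,T]:\ \X(t)>u\bb},\qquad u\to\infty .
\]

For $d=1$ the answer is due to Pickands and Piterbarg, see \cite{Pic69,Pit96}. Independent stationary components are treated in \cite{DHJT}. General dependence was settled by D\k{e}bicki, Hashorva and Wang \cite{DHW}, whose results have since been extended to random fields \cite{IK} and to other path functionals \cite{ISN}.

The proof in \cite{DHW} cuts $[0,T]$ into blocks and applies the Bonferroni inequality. It needs vector versions of the Borell-TIS and Piterbarg inequalities and a uniform Pickands-Piterbarg lemma. Its hardest part is the double sum over pairs of blocks. The terms of that sum are bounded by conditioning a two-parameter field, once for stationary and once for non-stationary processes, and by a third argument in the anti-symmetric case. The recent proofs in \cite{ISN} also pass through double-sum bounds.

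We replace the Bonferroni inequality by an identity. For any $h>0$,
\begin{equation}\label{e:idea}
p_{\bb}(u)=\sum_{k\ge0}\pk{\text{an exceedance in }[kh,T],\text{ but none in }[(k+1)h,T]}.
\end{equation}
We take for $h$ the natural time scale of an excursion and condition the $k$th term at the single time $kh$. Three facts are then enough.
\begin{enumerate}[i)]
\item The conditional probabilities have an integrable bound (Lemma~\ref{L:dom}). This follows from the monotonicity of $x\mapsto x+\ve|x|$. The same bound disposes of the cells far from the point of maximal variance.
\item On a bounded number of cells the conditioned process converges (Lemma~\ref{L:loc}). Because of i), this limit is needed only along one sequence of cells at a time.
\item The conditioned process does not come back (Lemma~\ref{L:ret}). After $v$ cells some coordinate has drifted down by an amount of order $v^\alpha$, while the noise is of order $v^{\alpha/2}$. Markov's inequality suffices here, since no rate is required.
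\end{enumerate}
Nothing is summed over pairs of cells, and no two-parameter field appears. Existence and positivity of the Pickands constant come out of the same computation.

Several ingredients are borrowed. Conditioning at one point is the classical proof of the Pickands lemma, and we scale the coordinates as in \cite[Lem 4.7]{DHW}. Counting clusters by their last exceedance is familiar from O'Brien \cite{OB}. It underlies the approach of Albin \cite{Alb} and of Albin and Choi \cite{AC} to Pickands' theorem, which was carried over to independent components in \cite{DHJT}. These proofs are the closest in spirit to ours. They concern stationary processes and work on a grid, so they need a discretisation estimate; working with whole cells avoids this. Fact iii) is an anticlustering condition in the sense of \cite{DH}, and such a condition is used in \cite{BS} to show that an extremal index is positive. No result of these papers, or of \cite{DHW}, is used below.

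\medskip
\textbf{Brief organisation of the paper.} Section~\ref{s:main} states the theorems and compares them with \cite{DHW}. Section~\ref{s:ex} gives two examples. The lemmas are stated in Section~\ref{s:aux}, the theorems are deduced from them in Section~\ref{s:proofs}, and the lemmas are proved in the Appendix. All references to \cite{DHW} are to its arXiv version of November 2019.

\medskip
\textbf{Notation.} Vectors are bold and are compared componentwise, $\one=(1,\dots,1)^\top$, and $\Id$ is the identity matrix. Index sets used as subscripts select subvectors and submatrices. The covariance matrix function (cmf) of $\X$ is $R(t,s)=\E{\X(t)\X(s)^\top}$. Throughout, $\Sigma=R(0,0)$ is non-singular and
\[
\psi(u)=\pk{\X(0)>u\bb}.
\]
Let $\tb$ minimise $\x^\top\Sigma^{-1}\x$ over $\x\ge\bb$, and put $\w=\Sigma^{-1}\tb\neq\vk0$. The first-order conditions say that $\w\ge\vk 0$ and that $\tilde b_i=b_i$ on $I=\{i:w_i>0\}$. We write $J$ for the complement of $I$, $m=|I|$, and
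\[
q=\w^\top\Sigma\w=\w^\top\bb>0 .
\]
For a matrix $V$ we set $V_{\w}=\diag(\w)V\diag(\w)$. The letters $c,C$ denote positive constants that may change from line to line. All estimates are meant for large $u$.

\section{Main Results}\label{s:main}

For a continuous $\R^d$-valued process $\vk\eta$ and $\Lambda\ge0$ put
\[
H_\Lambda(\vk\eta)=\int_{\R^d}e^{\one^\top\x}\,\pk{\exists v\in[0,\Lambda]:\ \vk\eta(v)>\x}\,d\x .
\]
This is non-decreasing in $\Lambda$, and $H_\Lambda(\vk\eta+\z)=e^{\one^\top\z}H_\Lambda(\vk\eta)$ for constant $\z$. Let $S_\alpha(v,V)$ equal $v^\alpha V$ for $v\ge0$ and $|v|^\alpha V^\top$ for $v<0$. Let $\Y$ be a continuous centered Gaussian process with cmf
\[
R_{\alpha,V}(v,v')=S_\alpha(v,V)+S_\alpha(-v',V)-S_\alpha(v-v',V).
\]
The multivariate Pickands and Piterbarg constants of \cite{DHW} are
\[
\HH_{\alpha,V}=\lim_{\Lambda\to\infty}\frac{H_\Lambda\bigl(\Y(v)-v^\alpha V\one\bigr)}{\Lambda},\qquad
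\mathcal P_{\alpha,V,W}=\lim_{\Lambda\to\infty}H_\Lambda\bigl(\Y(v)-v^\alpha(V+W)\one\bigr).
\]
Wherever these constants occur below, the existence of $\Y$ and of the limit is part of what is proved.

\subsection{Stationary case}
Let $\X$ be stationary and put $\RR(t)=R(t,0)$. We assume:
\begin{enumerate}[(B1)]
\item $\Sigma_{II}-\RR_{II}(t)$ is positive definite (not necessarily symmetric) for all $t\in(0,T]$;
\item $\Sigma-\RR(t)=t^\alpha V+o(t^\alpha)$ as $t\downarrow0$, where $\alpha\in(0,2]$ and $(V\w)_I\ne\vk0_I$.
\end{enumerate}

\begin{theo}\label{T:stat}
Under (B1) and (B2) we have $\HH_{\alpha,V_{\w}}\in(0,\infty)$ and
\begin{equation}\label{e:stat}
p_{\bb}(u)\sim T\,\HH_{\alpha,V_{\w}}\,u^{2/\alpha}\psi(u).
\end{equation}
If $\alpha=1$ and $V^\top=-V$, then $\HH_{1,V_{\w}}=\frac12\sum_i w_i|(V\w)_i|$.
\end{theo}

Since $\w^\top V\w>0$ implies $(V\w)_I\neq\vk0_I$, this contains both Theorem 2.1 and Theorem 2.2 of \cite{DHW} for fixed $T$. Those theorems also assert \eqref{e:stat} for every $T=T_u\to\infty$ that makes the right-hand side tend to $0$. That assertion is false without a condition on $\RR$ at infinity, see Section~\ref{s:counter}. We prove the following corrected form.

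\begin{theo}\label{T:long}
Let $\X$ be stationary on $[0,\infty)$ and satisfy (B2), and let (B1) hold for all $t>0$. Then \eqref{e:stat} holds with $T=T_u\to\infty$ in each of the following cases:
\begin{enumerate}[(i)]
\item $\|\RR(t)\|=O(1/\log t)$ as $t\to\infty$, and $T_uu^{2/\alpha}\psi(u)\to0$;
\item $\sup_{t\ge1}\w^\top\RR(t)\w<q$, and $\log T_u=o(u^2)$.
\end{enumerate}
\end{theo}

\subsection{Non-stationary case}
Put $\Sigma(t)=R(t,t)$ and define the generalized variance
\[
\sigma^2_{\bb}(t)=\inf\{\z^\top\Sigma(t)\z:\ \z\ge\vk0,\ \z^\top\bb=1\}.
\]
We assume:
\begin{enumerate}[(D1)]
\item $\sigma^2_{\bb}(t)<\sigma^2_{\bb}(0)$ for all $t\in(0,T]$;
\item $\Sigma(t)=A(t)A(t)^\top$ for a continuous $d\times d$ matrix function with $A(t)=A-t^\beta\Xi+o(t^\beta)$ as $t\downarrow0$, where $\beta>0$ and $\tau:=\w^\top\Xi A^\top\w>0$;
\item for some $\alpha\in(0,2]$ and some matrix $D$, as $t,s\to0$ with $t>s$,
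\[
R(t,s)=A(t)\bigl(\Id-(t-s)^\alpha D+o((t-s)^\alpha)\bigr)A(s)^\top .
\]
\end{enumerate}

\begin{theo}\label{T:non}
Assume (D1)--(D3), and put $V=ADA^\top$ and $W=\Xi A^\top$.
\begin{enumerate}
\item If $\beta>\alpha$ and $(V\w)_I\ne\vk0_I$, then $\HH_{\alpha,V_{\w}}\in(0,\infty)$ and
\[
p_{\bb}(u)\sim\HH_{\alpha,V_{\w}}\,\Gamma(1+1/\beta)\,\tau^{-1/\beta}\,u^{2/\alpha-2/\beta}\psi(u).
\]
\item If $\beta=\alpha$, then $\mathcal P_{\alpha,V_{\w},W_{\w}}\in[1,\infty)$ and $p_{\bb}(u)\sim\mathcal P_{\alpha,V_{\w},W_{\w}}\,\psi(u)$.
\item If $\beta<\alpha$, then
\[
p_{\bb}(u)\sim\Bigl(1+\tau^{-1}\sum_{i\in I}w_i\max\bigl(0,-(W\w)_i\bigr)\Bigr)\psi(u).
\]
\end{enumerate}
\end{theo}

\begin{remark}
This is \cite[Thm 2.4]{DHW}, without the H\"older assumption (D4) made there and with a weaker condition than $\w^\top V\w>0$ in part (1). The factor $\tau^{-1/\beta}$ is printed there as $\tau^{-\beta}$, which is a misprint. Indeed, the time change $t\mapsto ct$ leaves $p_{\bb}(u)$ unchanged, while it multiplies $\HH_{\alpha,V_{\w}}$ by $c$ and $\tau$ by $c^\beta$.
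\end{remark}

\section{Examples}\label{s:ex}

In both examples $U$ is a centered stationary Gaussian process with covariance $e^{-|t|}$. Neither example is used in the proofs.

\subsection{A horizon that grows too fast}\label{s:counter}
Let $d=1$, $b=1$ and $X(t)=(U(t)+N)/\sqrt2$, where $N$ is standard normal and independent of $U$. Then (B1) holds for all $t>0$, and (B2) holds with $\alpha=1$, $V=1/2$. For $T_u=u^{-2}e^{u^2/2}$ the right-hand side of \eqref{e:stat} is of exact order $1/u$. However, an exceedance forces $N>u/5$ or $U(t)>6u/5$. Applying the Borell-TIS inequality \eqref{e:BTIS} on unit intervals gives
\[
p_b(u)\le e^{-u^2/50}+\lceil T_u\rceil e^{-18u^2/25+O(u)}=O(e^{-u^2/50}).
\]
So \eqref{e:stat} fails for this horizon.

\subsection{A degenerate case that is not anti-symmetric}
Let $d=2$, $\bb=\one$, $\vk e=(1,-1)^\top$ and $\X(t)=Q(t)\vk N(t)+U(t)\vk e$. Here $Q(t)$ is the rotation by the angle $t$, and $\vk N$ is independent of $U$ with cmf $e^{-(t-s)^2}\mathcal I_2$. Then $\w=\one$, and (B1), (B2) hold with $\alpha=1$, $V=\vk e\vk e^\top-Q'(0)$ and $V\w=\vk e$. As $\w^\top V\w=0$ and $V^\top\ne-V$, neither stationary theorem of \cite{DHW} applies.

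We have $\Y(v)-vV\one=(\sqrt2\,\zeta(v)-v)\vk e$ with $\zeta$ a Brownian motion. By Lemma~\ref{L:orth}, $H_\Lambda$ of this process is $1$ plus the expected range of $\sqrt2\,\zeta(v)-v$ on $[0,\Lambda]$, which is $\Lambda+O(\sqrt\Lambda)$. Hence $p_{\bb}(u)\sim Tu^2\psi(u)$.

\section{Auxiliary Results}\label{s:aux}

\subsection{Classical inequalities}
Let $\xi$ be a continuous centered real Gaussian process on a compact interval, with variance at most $\sigma^2$. The Borell-TIS inequality \cite[Thm 2.1.1]{AT} states that $\mu=\E{\max\xi}$ is finite and
\begin{equation}\label{e:BTIS}
\pk{\max\xi>\mu+y}\le e^{-y^2/(2\sigma^2)},\qquad y>0.
\end{equation}
We use it together with the following standard fact.

\begin{lem}\label{L:G}
Let $\G$ be a continuous centered $\R^d$-valued Gaussian process on $[0,r]$ with $\G(0)=\vk0$ and $\E{|\G(v)-\G(v')|^2}\le C_0|v-v'|^\alpha$. For each $\lambda>0$,
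\[
\E{\exp(\lambda r^{-\alpha/2}\max|\G|)}\le C(\lambda,C_0,\alpha,d).
\]
For fixed $r,C_0,\alpha$, the laws of all such processes form a tight family in $C([0,r],\R^d)$.
\end{lem}

\subsection{A common setting}
In the non-stationary case, \eqref{e:BTIS} alone confines the exceedances to a shrinking interval.

\begin{lem}\label{L:out}
Under (D1) and (D2) there is $K>0$ such that
\[
\pk{\exists t\in[(K/u)^{1/\beta},T]:\ \X(t)>u\bb}=O(e^{-qu^2/2-u}).
\]
\end{lem}

From now on we work on an interval $[0,\Theta]$, with cells of length $h$, and treat both cases together by means of the following notation.
\[
\begin{array}{l|cccc}
&\Theta&h&B(t)&a(t)\\ \hline
\text{stationary}&T&u^{-2/\alpha}&\Id&0\\
\text{non-stationary}&(K/u)^{1/\beta}&u^{-2/\min(\alpha,\beta)}&A(t)A^{-1}&u^2t^\beta
\end{array}
\]
In the stationary case we also set $W=0$ and $\tau=0$. We call the situations of Theorem~\ref{T:stat} and of Theorem~\ref{T:non}(1) the \emph{Pickands case}. Let $\Ex[s,t]$ be the event that there is an exceedance in $[s,t]\cap[0,\Theta]$; it is empty if $s>\Theta$.

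Since $\Xi A^{-1}=W\Sigma^{-1}$, we have, uniformly in $t\in[0,\Theta]$ as $u\to\infty$,
\begin{equation}\label{e:B}
u^2(\Id-B(t))=a(t)\bigl(W\Sigma^{-1}+o(1)\bigr),\qquad a(t)\le Cu .
\end{equation}
In particular $B(t)\to\Id$. The process $\Z(t)=B(t)^{-1}\X(t)$ has covariance matrix $\Sigma$ at every $t\in[0,\Theta]$. Put $\Delta(t,s)=\Sigma-\E{\Z(t)\Z(s)^\top}=\Delta(s,t)^\top$. By (B2) or (D3), for $0\le s\le t\le\Theta$,
\begin{equation}\label{e:Delta}
\|\Delta(t,s)\|\le C(t-s)^\alpha,\qquad \Delta(t,s)=(t-s)^\alpha\bigl(V+o(1)\bigr),
\end{equation}
where $o(1)$ is uniform as $u\to\infty$ and $t-s\to0$.

\subsection{Conditioning at one point}
Fix $s\in[0,\Theta]$ and write $t=s+hv$ for times in $[s,\Theta]$. The process
\[
\G(v)=u\bigl[\Z(t)-\Z(s)+\Delta(t,s)\Sigma^{-1}\Z(s)\bigr]
\]
is $u$ times the residual of the regression of $\Z(t)$ on $\Z(s)$, so it is independent of $\Z(s)$. Regression reduces variances and $u^2h^\alpha\le1$. Therefore, with $t'=s+hv'$,
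\[
\E{|\G(v)-\G(v')|^2}\le 2u^2\tr\Delta(t,t')\le C|v-v'|^\alpha .
\]
We keep $\G$ constant once $t$ reaches $\Theta$. Then Lemma~\ref{L:G} applies to $\G$ on every interval $[0,r]$, uniformly in $u$ and $s$.

For $\x\in\R^d$ let $\bx$ have components $\bx_I=\x_I/u$ and $\bx_J=\x_J$. Let $\mathbb P_{\x}$ be the conditional law given $\Z(s)=u\tb-\bx$. Expanding the Gaussian density of $\Z(s)$, and using $u\w^\top\bx=\w^\top\x$, we get for any event $\Ex$ determined by $\X$ on $[s,\Theta]$
\begin{equation}\label{e:cond}
\pk{\Ex}=\phi(u)\int_{\R^d}f_u(\x)\,\px{\Ex}\,d\x,\qquad f_u(\x)=e^{\w^\top\x-\frac12\bx^\top\Sigma^{-1}\bx},
\end{equation}
where $\phi(u)=\det(2\pi\Sigma)^{-1/2}u^{-m}e^{-qu^2/2}$.

With $\rho(t)=\Id-B(t)+B(t)\Delta(t,s)\Sigma^{-1}$ we have $\X(t)=\Z(s)-\rho(t)\Z(s)+B(t)\G(v)/u$. Thus, under $\mathbb P_{\x}$, there is an exceedance at time $t$ if and only if
\begin{equation}\label{e:exc}
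\x_I<\vk\chi_I(v)\quad\text{and}\quad \x_J<u(\tb-\bb)_J+\vk\chi_J(v)/u,
\end{equation}
where $\vk\chi(v)=B(t)\G(v)-u^2\rho(t)\tb+u\rho(t)\bx$. By \eqref{e:B} and \eqref{e:Delta}, $u^2\|\Delta(t,s)\|\le Cv^\alpha$ and
\begin{equation}\label{e:chi}
\begin{split}
\vk\chi(v)={}&B(t)\G(v)-a(t)\bigl(W\w+o(1)\bigr)-u^2B(t)\Delta(t,s)\w\\
&+O\bigl(|\bx|\,(a(t)+v^\alpha)/u\bigr).
\end{split}
\end{equation}
The error terms are deterministic and uniform in $s,v,\x$. The next three lemmas are read off from \eqref{e:chi}.

\begin{lem}[Domination]\label{L:dom}
For each integer $n\ge0$ there are $c,C>0$ such that, for all large $u$, all $s\in[0,\Theta]$ and all $\x\in\R^d$,
\[
f_u(\x)\,\px{\Ex[s,s+nh]}\le Ce^{-c|\x|-c\,a(s)}.
\]
\end{lem}

Let $\vk\eta=\vk0$ in the non-stationary case with $\beta<\alpha$. In all other cases let $\vk\eta(v)=\Y(v)-v^\alpha V_{\w}\one$, where $\Y$ has cmf $R_{\alpha,V_{\w}}$.

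\begin{lem}[Local limit]\label{L:loc}
The ratio $\psi(u)/\phi(u)$ has a limit in $(0,\infty)$. If $s=s(u)$ is such that $s+nh\le\Theta$ and $a(s+hv)\to\bar a(v)$ uniformly in $v\in[0,n]$, then
\[
\frac{\pk{\Ex[s,s+nh]}}{\psi(u)}\to H_n\bigl(\vk\eta(v)-\bar a(v)W_{\w}\one\bigr)<\infty .
\]
\end{lem}

\begin{lem}[No return]\label{L:ret}
In the Pickands case, if $s=s(u)\in[0,\Theta]$ and $a(s)$ stays bounded, then
\[
\ve_n:=\limsup_{u\to\infty}\frac{\pk{\Ex[s,s+h]\cap\Ex[s+nh,\Theta]}}{\psi(u)}\to0,\qquad n\to\infty.
\]
\end{lem}

\subsection{Linear drifts}
The explicit constants come from the following formula of \cite[Lem 5.3]{DHW}, for which we include a short proof.

\begin{lem}\label{L:orth}
For $\g\in\R^d$ put $g^-=\sum_i\max(0,-g_i)$. Then
\[
H_\Lambda(-v\g)=1+g^-\int_0^\Lambda e^{-v\one^\top\g}\,dv .
\]
\end{lem}

\section{Proofs of Main Results}\label{s:proofs}

Integrating the bound of Lemma~\ref{L:dom} in \eqref{e:cond}, and using the first claim of Lemma~\ref{L:loc}, we obtain
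\begin{equation}\label{e:cell}
\pk{\Ex[s,s+h]}\le Ce^{-c\,a(s)}\psi(u),\qquad s\ge0 .
\end{equation}
Define the last-exceedance event
\[
\La(s)=\Ex[s,\Theta]\setminus\Ex[s+h,\Theta]\subset\Ex[s,s+h].
\]
The events $\La(kh)$, $k\ge0$, partition $\Ex[0,\Theta]$, as in \eqref{e:idea}. Hence, for any $\ell>0$,
\begin{equation}\label{e:sum}
\frac h\ell\cdot\frac{\pk{\Ex[0,\Theta]}}{\psi(u)}=\int_0^\infty\frac{\pk{\La(s_r)}}{\psi(u)}\,dr,\qquad s_r=h\lfloor r\ell/h\rfloor .
\end{equation}

\begin{prop}\label{P:last}
In the Pickands case the limit $\HH=\HH_{\alpha,V_{\w}}$ exists and lies in $(0,\infty)$. If $s=s(u)$ satisfies $a(s)\to a_*<\infty$ and $(\Theta-s)/h\to\infty$, then
\[
\pk{\La(s)}/\psi(u)\to e^{-\tau a_*}\HH .
\]
\end{prop}

\begin{proof}
We have $a(s+hv)\to a_*$ uniformly for bounded $v$, because either $a\equiv0$ or $u^{2/\beta}h\to0$. For $n\ge1$ put $\La_n=\Ex[s,s+nh]\setminus\Ex[s+h,s+nh]$. Apply Lemma~\ref{L:loc} at $s$ and at $s+h$. Since $\one^\top W_{\w}\one=\tau$, it gives
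\[
\pk{\La_n}/\psi(u)\to e^{-\tau a_*}\bigl(H_n(\vk\eta)-H_{n-1}(\vk\eta)\bigr).
\]
Moreover $\La(s)\subset\La_n$ and $\La_n\setminus\La(s)\subset\Ex[s,s+h]\cap\Ex[s+nh,\Theta]$. Therefore
\[
\limsup_{u\to\infty}\Bigl|\frac{\pk{\La(s)}}{\psi(u)}-e^{-\tau a_*}\bigl(H_n(\vk\eta)-H_{n-1}(\vk\eta)\bigr)\Bigr|\le\ve_n ,
\]
and $\ve_n\to0$ by Lemma~\ref{L:ret}. The first term does not depend on $n$ and the second does not depend on $u$, so both converge, to the same finite limit. In particular (take $s=0$), $H_n(\vk\eta)-H_{n-1}(\vk\eta)$ has a finite limit $\HH$. By Ces\`aro averaging and monotonicity in $\Lambda$, we get $H_\Lambda(\vk\eta)/\Lambda\to\HH$.

For positivity, take $s=0$ and note that
\[
\{\X(0)>u\bb\}\subset\bigcup_{k=0}^{n-1}\La(kh)\ \cup\ \bigl(\Ex[0,h]\cap\Ex[nh,\Theta]\bigr).
\]
Dividing the probabilities by $\psi(u)$ and letting $u\to\infty$ gives $1\le n\HH+\ve_n$. As $\ve_n<1$ for some $n$, we have $\HH>0$.
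\end{proof}

\subsection{Proof of Theorem~\ref{T:stat}}
Take $\ell=T$ in \eqref{e:sum}. The integrand is bounded by \eqref{e:cell} and vanishes for $r>1+h/T$. For each $r<1$ it tends to $\HH$ by Proposition~\ref{P:last}. Bounded convergence gives \eqref{e:stat}.

If $\alpha=1$ and $V^\top=-V$, then $S_1(v,V_{\w})=vV_{\w}$ for all real $v$, so $\Y=\vk0$. The vector $\g=V_{\w}\one$ has components $w_i(V\w)_i$, whose sum is zero. Lemma~\ref{L:orth} gives $\HH=g^-=\frac12\sum_i|g_i|$. \qed

\subsection{Proof of Theorem~\ref{T:non}}
By Lemma~\ref{L:out} and the first claim of Lemma~\ref{L:loc},
\[
p_{\bb}(u)=\pk{\Ex[0,\Theta]}+o(\psi(u)).
\]

\emph{Case $\beta>\alpha$.} Take $\ell=u^{-2/\beta}$ in \eqref{e:sum}. Then $h/\ell\to0$ and $\Theta/\ell\to\infty$. Thus $a(s_r)\to r^\beta$, and $a(s_r)\ge(r-1)^\beta$ for $r\ge1$. By \eqref{e:cell} the integrand has an integrable bound. By Proposition~\ref{P:last} it tends to $\HH e^{-\tau r^\beta}$ for each $r$. So the integral tends to
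\[
\HH\int_0^\infty e^{-\tau r^\beta}dr=\HH\,\Gamma(1+1/\beta)\,\tau^{-1/\beta}.
\]
Since $\ell/h=u^{2/\alpha-2/\beta}$, this proves (1).

\emph{Case $\beta\le\alpha$.} Now $a(hv)=v^\beta$, so \eqref{e:cell} gives
\[
0\le\frac{\pk{\Ex[0,\Theta]}}{\psi(u)}-\frac{\pk{\Ex[0,nh]}}{\psi(u)}\le C\sum_{k\ge n}e^{-ck^\beta}.
\]
By Lemma~\ref{L:loc} the second ratio tends to $P_n=H_n(\vk\eta(v)-v^\beta W_{\w}\one)$. The $P_n$ are non-decreasing with $P_0=1$, and the display with $n=0$ shows that they are bounded. Hence $p_{\bb}(u)/\psi(u)\to\lim_nP_n\in[1,\infty)$.

For $\beta=\alpha$ this limit is $\mathcal P_{\alpha,V_{\w},W_{\w}}$ by definition. For $\beta<\alpha$ we have $P_n=H_{n^\beta}(-v\g)$, where $g_i=w_i(W\w)_i$ and $\one^\top\g=\tau$. By Lemma~\ref{L:orth} the limit is $1+g^-/\tau$. \qed

\subsection{Proof of Theorem~\ref{T:long}}
Take $\Theta=T_u$. As $\RR$ is bounded, \eqref{e:Delta} remains valid, and so do Lemmas~\ref{L:dom} and~\ref{L:loc}. The proof of Lemma~\ref{L:ret} covers returns in $[s+nh,s+1]$. To obtain that lemma in full, it remains to show that
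\[
\px{\Ex[s+1,T_u]}\to0\quad\text{uniformly in $s$ and in bounded $\x$.}
\]
The proofs of Proposition~\ref{P:last} and Theorem~\ref{T:stat} then apply unchanged.

The law of $\X(t)$, $t\ge s$, under $\mathbb P_{\x}$ is the law under $\mathbb P$ of
\begin{equation}\label{e:pert}
\X(t)+\RR(t-s)\Sigma^{-1}\bigl(u\tb-\bx-\X(s)\bigr).
\end{equation}
We may discard the event $|\X(s)|>\sqrt u$, whose probability tends to $0$. In both cases of the theorem $q':=\sup_{t\ge1}\w^\top\RR(t)\w<q$; in case (i) this follows from (B1), continuity and $\RR(t)\to0$. An exceedance of \eqref{e:pert} at $t\ge s+1$ therefore forces $\w^\top\X(t)>u(q-q')/2$. By \eqref{e:BTIS} this has probability at most $e^{-2cu^2}$ on each unit interval, for some $c>0$. So its probability on $[s+1,s+e^{cu^2}]$ tends to $0$, which settles case (ii).

In case (i), for $t-s>e^{cu^2}$ the second term of \eqref{e:pert} has norm at most $\lambda/u$ for a constant $\lambda$. An exceedance then forces $\X_I(t)>u\bb_I-\lambda\one_I/u$. The proof of Lemma~\ref{L:dom} uses only the first condition in \eqref{e:exc}, and replacing $\vk\chi$ by $\vk\chi+\lambda\one$ changes only its constant $C$. So this event has probability at most $C\psi(u)$ on each cell, and at most $C(T_u/h+1)\psi(u)\to0$ on $[0,T_u]$. \qed

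\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{L:G}]
By scaling we may take $r=1$. In the canonical metric of $G_i$, the interval $[0,1]$ is covered by $1+C\delta^{-2/\alpha}$ balls of radius $\delta$, and by one ball if $\delta>\sqrt{C_0}$. Dudley's inequality \cite[Thm 1.3.3]{AT} bounds $\E{\max(\pm G_i)}$ by a universal multiple of the integral over $\delta$ of the square root of the logarithm of the covering number. This is at most a constant, and \eqref{e:BTIS} then gives the exponential moments. Tightness follows from Kolmogorov's criterion \cite[Cor 16.9]{Kal}, since $\E{|\G(v)-\G(v')|^p}\le C|v-v'|^{p\alpha/2}$ and we may take $p\alpha/2>1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:out}]
If $\z\ge\vk0$ and $\z^\top\bb=1$, then an exceedance at $t$ implies $\z^\top\X(t)>u$. For $\z=\w/q$, (D2) gives
\[
\z^\top\Sigma(t)\z=1/q-2\tau q^{-2}t^\beta+o(t^\beta)\le1/q-ct^\beta
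\]
on some interval $[0,\delta]$. In particular $\sigma^2_{\bb}(0)\le1/q$. By (D1), continuity of $\Sigma(\cdot)$ and compactness, $[\delta,T]$ is a finite union of compact intervals, on each of which one such $\z$ satisfies $\max_t\z^\top\Sigma(t)\z<1/q$.

Let $\mu$ be the largest value of $\E{\max_{[0,T]}\z^\top\X}$ over these finitely many $\z$, including $\w/q$. Neither $\mu$ nor $c$ depends on $K$. For large $u$, on each of the resulting pieces of $[(K/u)^{1/\beta},T]$, the variance of the chosen projection is at most $1/q-cK/u$. By \eqref{e:BTIS} the probability in question is at most
\[
C\exp\Bigl(-\frac{(u-\mu)^2}2\Bigl(q+\frac{cq^2K}u\Bigr)\Bigr)
=\exp\Bigl(-\frac{qu^2}2+\Bigl(q\mu-\frac{cq^2K}2\Bigr)u+O(1)\Bigr).
\]
It remains to take $K$ large.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:dom}]
For $\ve\in(0,1)$ put
\[
F(\z)=\sum_{i\in I}w_i(z_i+\ve|z_i|).
\]
This function is Lipschitz, positively homogeneous and non-decreasing in each coordinate. In the non-stationary case $\w^\top W\w=\tau>0$, so we can fix $\ve$ with $F(-W\w)<0$. In the stationary case $a\equiv0$ and any $\ve$ will do.

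Let $M=\max_{[0,n]}|\G|$. For $v\le n$, \eqref{e:chi} and $a(t)\le Cu$ give
\[
\vk\chi(v)=-a(t)\bigl(W\w+o(1)\bigr)+O(M+1+|\bx|).
\]
An exceedance at such a $v$ requires $\x_I<\vk\chi_I(v)$. Since $a(t)\ge a(s)$, it implies
\[
F(\x)\le F(\vk\chi(v))\le-c\,a(s)+C(M+1+|\bx|).
\]
By Markov's inequality for $e^{CM}$ and Lemma~\ref{L:G},
\[
\px{\Ex[s,s+nh]}\le C\exp\bigl(-F(\x)-c\,a(s)+C|\bx|\bigr).
\]
Multiply by $f_u(\x)$. The claim follows from
\[
\w^\top\x-F(\x)\le-c|\x_I|,\qquad C|\bx|-\tfrac12\bx^\top\Sigma^{-1}\bx\le C'-|\x_J|. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:loc}]
The cmf of $\G$ at $(v,v')$ is
\[
u^2\bigl[\Delta(t,s)+\Delta(s,t')-\Delta(t,t')-\Delta(t,s)\Sigma^{-1}\Delta(s,t')\bigr].
\]
By \eqref{e:Delta} it tends to $R_{\alpha,V}(v,v')$ if $u^2h^\alpha=1$, and to $0$ if $u^2h^\alpha\to0$. Likewise $u^2\Delta(t,s)\w$ tends, uniformly on $[0,n]$, to $v^\alpha V\w$ or to $\vk0$. Lemma~\ref{L:G} gives tightness. So by \eqref{e:chi}, for each fixed $\x$, the process $\vk\chi$ converges in law in $C([0,n],\R^d)$ to a process $\vk\chi^*$ that does not depend on $\x$. Furthermore $\diag(\w)\vk\chi^*$ has the law of $\vk\eta-\bar aW_{\w}\one$.

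Let $J_0=\{j\in J:\tilde b_j=b_j\}$. We claim that for almost every $\x$
\[
\px{\Ex[s,s+nh]}\to\mathbb I\{x_j<0\ \forall j\in J_0\}\;\pk{\exists v\in[0,n]:\ \vk\chi^*_I(v)>\x_I}.
\]
Indeed, $\max|\vk\chi_J|/u\to0$ in probability, so the second condition in \eqref{e:exc} yields the indicator whenever $x_j\neq0$ for all $j\in J_0$. The first condition holds for some $v$ exactly when $\max_v\min_{i\in I}(\chi_i(v)-x_i)>0$, and this maximum is a continuous functional of $\vk\chi$. Its limit law has an atom at $0$ for at most countably many $\x_I$ on each line parallel to $\one_I$, hence only for a null set of $\x_I$. This proves the claim.

Also $f_u(\x)\to\exp(\w_I^\top\x_I-\frac12\x_J^\top(\Sigma^{-1})_{JJ}\x_J)$. By Lemma~\ref{L:dom} we may pass to the limit in \eqref{e:cond}, and the limit is finite. The integral over $\x_J$ factors out as a positive constant, equal to $1$ if $J=\emptyset$. Substituting $y_i=w_ix_i$ for $i\in I$, we obtain
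\[
\pk{\Ex[s,s+nh]}/\phi(u)\to\kappa\,H_n(\vk\eta-\bar aW_{\w}\one),
\]
where $\kappa\in(0,\infty)$ depends only on $\Sigma$ and $\bb$. Here we used that the $J$-coordinates of $\vk\eta-\bar aW_{\w}\one$ vanish, so that each contributes a factor $\int_{-\infty}^0e^y\,dy=1$ to $H_n$. The choice $s=0$, $n=0$ gives $\psi(u)/\phi(u)\to\kappa$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:ret}]
We first show that
\begin{equation}\label{e:drift}
\max_{i\in I}\bigl(B(t)\Delta(t,s)\w\bigr)_i\ge c(t-s)^\alpha,\qquad 0\le s\le t\le\Theta .
\end{equation}
Since $2\w^\top\Delta(t,s)\w$ is the variance of $\w^\top(\Z(t)-\Z(s))$, we have $\w^\top V\w\ge0$. Together with $(V\w)_I\ne\vk0_I$ and $\w_I>\vk0_I$, this gives $(V\w)_i>0$ for some $i\in I$. By \eqref{e:Delta}, \eqref{e:drift} holds when $t-s$ is small, which is all that is needed in the non-stationary case. In the stationary case, for $t-s\in[\delta,T]$, (B1) and continuity give $\w^\top\Delta(t,s)\w\ge c$, and \eqref{e:drift} follows again.

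Next, $a(t)\le C+o(1)v^\alpha$ uniformly in $v$. This is trivial in the stationary case. If $\beta>\alpha$, it follows from
\[
a(t)\le2^\beta\bigl(a(s)+u^2(t-s)^\beta\bigr)\le2^\beta\bigl(a(s)+\Theta^{\beta-\alpha}v^\alpha\bigr).
\]
Fix $r>0$ and let $|\x|\le r$. As $u^2(t-s)^\alpha=v^\alpha$, \eqref{e:chi} and \eqref{e:drift} give, for large $u$,
\[
\min_{i\in I}\chi_i(v)\le C|\G(v)|-cv^\alpha+C .
\]
An exceedance at $v$ requires the left-hand side to be larger than $-r$. So if $n\ge n_0(r)$, an exceedance at some $v\ge n$ forces $|\G(v)|\ge cv^\alpha$. We split $[n,\infty)$ into dyadic intervals and use Markov's inequality and Lemma~\ref{L:G}:
\[
\px{\Ex[s+nh,\Theta]}\le\sum_{j\ge0}\frac{\E{\max_{[0,2^{j+1}n]}|\G|}}{c\,(2^jn)^\alpha}\le C\sum_{j\ge0}(2^jn)^{-\alpha/2}\le Cn^{-\alpha/2}.
\]
Now apply \eqref{e:cond} to $\Ex[s,s+h]\cap\Ex[s+nh,\Theta]$. Use the last bound for $|\x|\le r$, and Lemma~\ref{L:dom} for the single cell $[s,s+h]$ when $|\x|>r$. This gives
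\[
\ve_n\le C(r)\,n^{-\alpha/2}+C\int_{|\x|>r}e^{-c|\x|}\,d\x,\qquad n\ge n_0(r).
\]
Let $n\to\infty$ and then $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:orth}]
Let $\nu(d\x)=e^{\one^\top\x}d\x$ and $O_v=\{\x:\x<-v\g\}$. Then $\nu(O_v)=e^{-v\one^\top\g}$ and $\nu(O_v\cap O_{v-\delta})=\nu(O_v)e^{-\delta g^-}$ for $\delta>0$. For each $\x$ the set $\{v:\x\in O_v\}$ is an open interval. Hence, for $\delta=\Lambda/N$,
\[
\nu\Bigl(\bigcup_{k=0}^NO_{k\delta}\Bigr)=1+\sum_{k=1}^N\nu\bigl(O_{k\delta}\setminus O_{(k-1)\delta}\bigr)=1+(1-e^{-\delta g^-})\sum_{k=1}^Ne^{-k\delta\one^\top\g}.
\]
Along $N=2^j$ these unions increase to $\bigcup_{v\in[0,\Lambda]}O_v$, whose measure is $H_\Lambda(-v\g)$. The right-hand side tends to the stated expression.
\end{proof}

\end{document}
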